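\documentclass[reqno]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
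\newcommand{\eps}{\epsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\title[Landau-Lifshitz-Navier-Stokes Equations]{Landau-Lifshitz-Navier-Stokes Equations: A Short Proof of the Large Deviation Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large deviation principle of Gess, Heydecker and Wu for the three-dimensional Landau-Lifshitz-Navier-Stokes equations, including the lower bound on $L^4$ and the version for Galerkin truncations. Sample paths are viewed as approximate solutions of the forced Navier-Stokes equations, and both bounds are derived from one deterministic compactness lemma. The probabilistic ingredients are Schilder's theorem in finite dimensions, a deterministic shift of the noise, and the exponential martingale inequality.
\end{abstract}

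\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider the Landau-Lifshitz-Navier-Stokes equations
\begin{equation}\label{SNS}
\partial_t u=\Delta u-(u\cdot\nabla)u-\nabla p-\sqrt{\eps}\,\nabla\cdot\xi_\delta,\qquad \operatorname{div}u=0
\end{equation}
on $\TT^3$, where $\xi_\delta$ is a matrix-valued white noise whose high frequencies are damped. They model thermal fluctuations in an incompressible fluid \cite{LL87}. Gess, Heydecker and Wu \cite{GHW} proved that, as $\eps,\delta\to0$, the exponential cost of a fluctuation $u$ is governed by the smallest control $g\in L^2_tL^2_x$ for which $u$ solves the skeleton equation
\begin{equation}\label{skeleton}
\partial_t u=\Delta u-(u\cdot\nabla)u-\nabla p-\nabla\cdot g,\qquad \operatorname{div}u=0.
\end{equation}
The same cost had been found by Quastel and Yau \cite{QY} for a lattice gas. The purpose of this paper is to give a simpler proof of this result, which is stated as \textbf{Theorem \ref{thm:LDP}} below.

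\medskip\noindent
The difficulty is that there is no solution map to which a contraction principle could be applied. Solutions of \eqref{SNS} are not known to be functions of the noise, and Leray solutions of the forced Navier-Stokes equations need not be unique \cite{ABC}. The proof in \cite{GHW} therefore works with laws on path space, and has four components:
\begin{enumerate}
\item exponential tightness, from exponential moments of fractional Sobolev and H\"older norms in time;
\item for the upper bound, a dual representation of the rate function;
\item for the lower bound, the entropy method, which requires tightness of tilted laws and a passage to the limit in the stochastic equation and its energy inequality;
\item for the statement on $L^4$, weak-strong uniqueness in the Ladyzhenskaya-Prodi-Serrin class.
\end{enumerate}

\medskip\noindent
We use none of these. Call a path an \emph{$n$-solution} of \eqref{skeleton} if it satisfies the first $n$ Fourier components of the equation up to an error $1/n$. By the Arzel\`a-Ascoli theorem, $n$-solutions with bounded energy and bounded controls accumulate at true solutions as $n\to\infty$. This is the only compactness statement about paths that we need, and it is deterministic. It allows us to fix $n$ \emph{before} sending $\eps\to0$, after which the equation involves only a finite-dimensional Brownian motion.

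For the upper bound, Schilder's theorem says that, outside an event of probability about $e^{-s/\eps}$, the sample path is an $n$-solution with a control of cost at most $s$. For the lower bound, shifting the noise by $g$ shows that, with probability at least about $e^{-\|g\|^2/(2\eps)}$, the sample path is an $n$-solution with control $g$ and nearly satisfies the energy inequality. No limit of probability measures or of stochastic integrals is taken. Since any fixed Fourier mode is eventually unaffected by a Galerkin truncation, the same argument covers the truncated equations. Finally, to reach $L^4$ it is enough to know weak-strong uniqueness for trigonometric polynomials, where it is a direct computation.

\section{Statement of Results}

\subsection{Definitions} The setting is that of \cite[Section 2]{GHW}, written in Fourier coordinates. We fix $T>0$ and set $\TT^3=\R^3/\Z^3$.

\head{Function Spaces} We write $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ for the spatial $L^2$ pairing and norm of vector or matrix fields. Let $H\subset L^2(\TT^3,\R^3)$ be the space of divergence-free fields, $\cM$ the space of $3\times3$ matrix fields with rows in $H$, and $\cG:=L^2([0,T],\cM)$. Our conventions are $(\nabla u)_{ij}=\partial_iu_j$ and $(a\otimes b)_{ij}=a_ib_j$, so that $\nabla u\in\cM$ for $u\in H\cap H^1$. Let $(e_k)_{k\ge1}$ be a real orthonormal basis of $H$ made of plane waves. They are eigenfunctions of the Stokes operator $A$, ordered so that the eigenvalues $\lambda_k$ are nondecreasing. The projection onto the $e_k$ with $\lambda_k\le4\pi^2m^2$ is denoted by $P_m$.

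\head{Path Space} Let $\XX$ be the space of weakly continuous paths $u:[0,T]\to H$ which belong to $L^2([0,T],H^1)$. Its topology is generated by the norm topology of $L^2([0,T],H)$, the weak topology of $L^2([0,T],H^1)$, and the seminorms $\sup_t|\ip{u(t)}{\varphi}|$, $\varphi\in H$. For $u\in\XX$ we set
\[
D_t(u):=\int_0^t\|\nabla u\|^2\,ds,\qquad E(u):=\sup_{t\le T}\big(\|u(t)\|^2+D_t(u)\big).
\]

\head{The Skeleton Equation} For $u\in\XX$ and $g\in\cG$, define the residuals
\begin{equation}\label{residual}
r_k(u,g)(t):=\ip{u(t)-u(0)}{e_k}-\int_0^t\ip{g+u\otimes u-\nabla u}{\nabla e_k}\,ds.
\end{equation}
We say that $u$ is a \emph{solution with control $g$} if $r_k(u,g)\equiv0$ for all $k$. By density of trigonometric polynomials, this is the usual weak formulation of \eqref{skeleton}. It is a \emph{Leray solution with data $(x,g)$} if also $u(0)=x$ and, for all $t\le T$,
\begin{equation}\label{EI}
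\tfrac12\|u(t)\|^2+D_t(u)\le\tfrac12\|u(0)\|^2+\int_0^t\ip{g}{\nabla u}\,ds.
\end{equation}

\head{Noise and Stochastic Solutions} Let $W$ be a cylindrical Wiener process on $\cM$ with respect to a stochastic basis $(\Omega,\cF,(\cF_t),\PP)$, which may depend on $\eps$. Fix $\beta>\frac54$ and let $Q_\delta:=(I+\delta A^{2\beta})^{-1}$ act on $\cM$ row by row. The noise in \eqref{SNS} is $\xi_\delta=\sqrt{Q_\delta}\,\dot W$. The operator $\sqrt{Q_\delta}$ is a self-adjoint contraction, it tends strongly to $I$ as $\delta\to0$, and
\[
\sqrt{Q_\delta}\,\nabla e_k=q_k\nabla e_k,\qquad q_k:=(1+\delta\lambda_k^{2\beta})^{-1/2}.
\]

\begin{definition}\label{def:Leray}
A \emph{stochastic Leray solution} of \eqref{SNS} is a progressively measurable process $U$ with paths in $\XX$ and $U(0)$ independent of $W$ such that, almost surely, for all $k\ge1$ and $t\le T$,
\begin{gather}
r_k(U,0)(t)=\sqrt\eps\,q_k\ip{W(t)}{\nabla e_k},\label{weak}\\
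\tfrac12\|U(t)\|^2+D_t(U)\le\tfrac12\|U(0)\|^2+\sqrt\eps\int_0^t\ip{\sqrt{Q_\delta}\nabla U}{dW}+\frac{\eps t}2\sum_j\lambda_jq_j^2.\label{TEI}
\end{gather}
A \emph{Galerkin solution} is a $P_mH$-valued solution, with $U(0)$ independent of $W$, of
\[
dU=-\big(AU+P_m(U\cdot\nabla)U\big)\,dt-\sqrt\eps\,P_m\nabla\cdot\sqrt{Q_\delta}\,dW.
\]
\end{definition}

\subsection{Main Result}\

\head{Parameter Tuning} Throughout, $\eps\to0$ and $\delta=\delta(\eps)\to0$, and we are in one of the following two cases.
\begin{itemize}
\item[(L)] $U^\eps$ is any stochastic Leray solution, and $\eps\,\delta^{-5/(4\beta)}\to0$.
\item[(G)] $U^\eps$ is a Galerkin solution with $m=m(\eps)\to\infty$, and $\eps\min(m^5,\delta^{-5/(4\beta)})\to0$. Here $\delta=0$ is allowed.
\end{itemize}
We write $\mu^\eps$ for the law of $U^\eps$ on $\XX$.

\begin{assumption}[Initial data]\label{ass}
There is a rate function $\cI_0:H\to[0,\infty]$ for the weak topology (so $\cI_0$ is weakly lower semicontinuous) such that
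\begin{align}
\limsup_{\eps\to0}\eps\log\PP(U^\eps(0)\in F)&\le-\inf_F\cI_0&&\text{for weakly closed }F\subset H,\label{ub0}\\
\liminf_{\eps\to0}\eps\log\PP(U^\eps(0)\in O)&\ge-\inf_O\cI_0&&\text{for norm-open }O\subset H.\label{lb0}
\end{align}
Moreover, $\cI_0$ is norm continuous and, for some $\eta>0$,
\begin{equation}\label{moment}
Z(\eta):=\limsup_{\eps\to0}\eps\log\EE\exp\big(\eta\|U^\eps(0)\|^2/\eps\big)<\infty.
\end{equation}
\end{assumption}

This is implied by \cite[Assumption 2.1]{GHW}, which also contains conditions on the zeros of $\cI_0$ and on $Z(\eta)$ as $\eta\to0$ that we do not need.

\head{The Rate Function} We call $\frac12\|g\|_\cG^2$ the \emph{cost} of $g$. With $\inf\emptyset=\infty$, set
\[
\cJ(u):=\inf\big\{\tfrac12\|g\|_\cG^2:\ u\text{ is a solution with control }g\big\},\qquad \cI(u):=\cI_0(u(0))+\cJ(u).
\]

\begin{definition}
A set $\cC_0\subset\XX$ has the \emph{weak-strong uniqueness property} if, whenever $v\in\cC_0$ is a solution with control $g$, every Leray solution with data $(v(0),g)$ equals $v$. The \emph{$\cI$-closure} of $\cC_0$ is the set of $v\in\XX$ for which there are $v^n\in\cC_0$ with $v^n\to v$ in $\XX$ and $\cI(v^n)\to\cI(v)$.
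\end{definition}

\begin{theorem}[{\cite[Theorem 2.5]{GHW}}]\label{thm:LDP}
Suppose that \textup{(L)} or \textup{(G)} holds, together with Assumption \ref{ass}. Let $\cC$ be the $\cI$-closure of a set $\cC_0$ with the weak-strong uniqueness property. Then, for all open $\cU\subset\XX$ and closed $\cV\subset\XX$,
\begin{align}
\liminf_{\eps\to0}\eps\log\mu^\eps(\cU)&\ge-\inf_{\cU\cap\cC}\cI,\label{LB}\\
\limsup_{\eps\to0}\eps\log\mu^\eps(\cV)&\le-\inf_{\cV}\cI.\label{UB}
\end{align}
The bound \eqref{LB} also holds with $\cC=\XX\cap L^4([0,T]\times\TT^3,\R^3)$.
\end{theorem}

\subsection{Structure of the paper}
Section \ref{sec:prelim} contains the compactness lemma, and Section \ref{sec:exp} two exponential estimates. Section \ref{sec:rate} is needed only for the statement on $L^4$. The lower and upper bounds are proved in Sections \ref{sec:LB} and \ref{sec:UB}.

\subsection{Comments on the literature}\

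\head{Large Deviations of Fluctuating Fluids} In two dimensions, the joint limit of vanishing noise and correlation length was treated by Cerrai and Debussche \cite{CD}. Theorem \ref{thm:LDP} is due to \cite{GHW}, as is the idea of restricting the lower bound to a weak-strong uniqueness class. The entropy method used there follows Mariani \cite{Mar}. The same strategy has since been applied to the surface quasi-geostrophic equation by Wang and Wu \cite{WW}, and to Dean-Kawasaki equations with singular interactions by Ji, Sun and Wu \cite{JSW}. We do not revisit the other results of \cite{GHW}, such as the existence of solutions and the link with the energy equality.

\head{Origin of the Ingredients} Transferring large deviations from the noise to the solution without a continuous solution map is a classical theme. It underlies Azencott's quasi-continuity method \cite{Az} and the extended contraction principles in \cite{Gar,KS}. Lemma \ref{lem:Schilder} uses Schilder's upper bound in the form favoured by Freidlin and Wentzell \cite{FW}, and Lemma \ref{lem:compact} is Hopf's compactness argument \cite{Hopf} with an error term. Three steps also occur in \cite{GHW}: absorbing the martingale into the dissipation, tilting the noise by the control, and mollifying an $L^4$ path, the last being related to Lions' energy equality \cite{Lions}. Lemma \ref{lem:WSU} is the easiest case of the computation of Prodi and Serrin \cite{Prodi,Serrin}. Our contribution is the reduction of both bounds to the compactness of $n$-solutions. No result of \cite{GHW} is used in the proofs.

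\section{Preliminaries}\label{sec:prelim}

The first lemma records all that we use about the dynamics. After it, the cases (L) and (G) need not be distinguished.

\begin{lemma}\label{lem:models}
For each $k$, the identity \eqref{weak} holds for $U=U^\eps$ when $\eps$ is small. Moreover, there are constants $\kappa_\eps\to0$ such that, almost surely, for all $t\le T$,
\begin{equation}\label{energy}
\tfrac12\|U^\eps(t)\|^2+D_t(U^\eps)\le\tfrac12\|U^\eps(0)\|^2+M_t+\kappa_\eps,\qquad M_t:=\sqrt\eps\int_0^t\ip{\sqrt{Q_\delta}\nabla U^\eps}{dW}.
\end{equation}
\end{lemma}

\begin{proof}
In case (G), \eqref{weak} holds as soon as $e_k\in P_mH$. Since $\ip{(U\cdot\nabla)U}{U}=0$, It\^o's formula gives \eqref{TEI} with the sum restricted to $e_j\in P_mH$, and this restricted sum is $O(m^5)$. For $0<\delta\le1$, splitting the full sum at frequency $L=\delta^{-1/(4\beta)}$ gives
\[
\sum_j\lambda_jq_j^2\lesssim\sum_{\ell\in\Z^3,\,|\ell|\le L}|\ell|^2+\delta^{-1}\sum_{\ell\in\Z^3,\,|\ell|>L}|\ell|^{2-4\beta}\lesssim\delta^{-5/(4\beta)}.
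\]
Hence the last term of \eqref{TEI} tends to $0$ in both cases.
\end{proof}

\begin{definition}
For $n\in\N$, a path $u\in\XX$ is an \emph{$n$-solution with control $g\in\cG$} if
\[
\sup_{t\le T}|r_k(u,g)(t)|\le1/n\qquad\text{for all }k\le n.
\]
\end{definition}

\begin{lemma}[Compactness]\label{lem:compact}
Let $u^n$ be an $n$-solution with control $g^n$, and suppose that $E(u^n)$ and $\|g^n\|_\cG$ are bounded. Then, along a subsequence, $u^n\to u$ in $\XX$ and $g^n\rightharpoonup g$ in $\cG$, where $u$ is a solution with control $g$.
\end{lemma}

\begin{proof}
Let $E(u^n)\le R$, and pass to a subsequence with $g^n\rightharpoonup g$. For fixed $k$ we have
\[
\ip{u^n(t)}{e_k}=\ip{u^n(0)}{e_k}+\int_0^t\ip{g^n+u^n\otimes u^n-\nabla u^n}{\nabla e_k}\,ds+r_k(u^n,g^n)(t).
\]
The last term tends to $0$ uniformly. The integrand is bounded in $L^2(0,T)$, because $|\ip{u^n\otimes u^n}{\nabla e_k}|\le R\|\nabla e_k\|_{L^\infty}$. By the Arzel\`a-Ascoli theorem and a diagonal argument, we may assume that each $\ip{u^n}{e_k}$ converges uniformly on $[0,T]$. By Fatou's lemma, the limits are the coefficients of a path $u$ with $E(u)\le R$.

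Since $\operatorname{span}\{e_k\}$ is dense and the energies are bounded, $\ip{u^n}{\varphi}\to\ip{u}{\varphi}$ uniformly for every $\varphi\in H$, and $u^n\rightharpoonup u$ in $L^2([0,T],H^1)$. In particular $u\in\XX$. For all large $N$,
\[
\int_0^T\|u^n-u\|^2\,dt\le\sum_{k\le N}\int_0^T\ip{u^n-u}{e_k}^2\,dt+\frac{4R}{\lambda_{N+1}},
\]
so $u^n\to u$ in $L^2([0,T],H)$, and hence in $\XX$. It follows that $u^n\otimes u^n\to u\otimes u$ in $L^1([0,T]\times\TT^3)$. Every term of \eqref{residual} therefore converges, and $r_k(u,g)\equiv0$.
\end{proof}

\section{Exponential Estimates}\label{sec:exp}

The first estimate is the standard exponential martingale inequality.

\begin{lemma}\label{lem:mart}
Let $M$ be a continuous local martingale on $[0,T]$ with $M_0=0$ and $\langle M\rangle_t\le\eps D_t$ for some process $D$. For $a,b>0$, the probability that $M_t>aD_t+b$ for some $t\le T$ is at most $e^{-2ab/\eps}$.
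\end{lemma}

\begin{proof}
With $\theta=2a/\eps$, the process $\exp(\theta M_t-\frac12\theta^2\langle M\rangle_t)$ is a positive supermartingale started at $1$, and it dominates $\exp(\theta(M_t-aD_t))$. By the maximal inequality, it exceeds $e^{\theta b}$ with probability at most $e^{-\theta b}$.
\end{proof}

For the second estimate we use Schilder's theorem \cite[Theorem 5.2.3]{DZ}. If $B$ is a standard Brownian motion in a finite-dimensional Euclidean space $Y$, and $F\subset C([0,T],Y)$ is closed, then
\begin{equation}\label{Schilder}
\limsup_{\eps\to0}\eps\log\PP(\sqrt\eps B\in F)\le-\inf\Big\{\tfrac12\|h\|^2_{L^2([0,T],Y)}:\ \int_0^\cdot h\,dt\in F\Big\}.
\end{equation}

\begin{lemma}\label{lem:Schilder}
Fix $n\in\N$ and $s\ge0$. There are events $N_\eps$, depending only on $W$, such that $\limsup_{\eps\to0}\eps\log\PP(N_\eps)\le-s$ and the following holds for small $\eps$. Almost surely outside $N_\eps$, the path $U^\eps$ is an $n$-solution with some control of cost at most $s$.
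\end{lemma}

\begin{proof}
Let $Y:=\operatorname{span}\{\nabla e_k:k\le n\}\subset\cM$. The component $B$ of $W$ in $Y$ is a standard Brownian motion. Let $O$ be the open set of $y\in C([0,T],Y)$ for which there is $h\in L^2([0,T],Y)$ of cost at most $s$ with
\[
\max_{k\le n}\sup_{t\le T}\Big|\Big\langle y(t)-\int_0^th,\nabla e_k\Big\rangle\Big|<\frac1n.
\]
By \eqref{Schilder}, the events $N_\eps:=\{\sqrt\eps B\notin O\}$ satisfy the required bound. Outside $N_\eps$, choose such an $h$ for $y=\sqrt\eps B$. The control $\sqrt{Q_\delta}h$ has cost at most $s$, and \eqref{weak} gives, for $k\le n$,
\[
\big|r_k(U^\eps,\sqrt{Q_\delta}h)(t)\big|=q_k\Big|\Big\langle\sqrt\eps B(t)-\int_0^th,\nabla e_k\Big\rangle\Big|\le\frac1n.\qedhere
\]
\end{proof}

\section{Properties of the Rate Function}\label{sec:rate}

Let $\cT$ be the set of paths in $\XX$ which take values in $\operatorname{span}\{e_1,\dots,e_N\}$ for some $N$. The next two lemmas show that the last assertion of Theorem \ref{thm:LDP} follows from \eqref{LB} with $\cC_0=\cT$.

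\begin{lemma}\label{lem:WSU}
The set $\cT$ has the weak-strong uniqueness property.
\end{lemma}

\begin{proof}
Let $v\in\cT$ be a solution with control $g$, let $u$ be a Leray solution with data $(v(0),g)$, and set $w:=u-v$. The coefficients $u_k,v_k,w_k$ in the basis $(e_k)$ are absolutely continuous in time, and only finitely many $v_k$ are nonzero. So $\frac12\|v\|^2-\ip uv$ is absolutely continuous, with derivative
\[
-\sum_k\dot v_kw_k-\sum_k\dot u_kv_k=-\ip{g+v\otimes v-\nabla v}{\nabla w}-\ip{g+u\otimes u-\nabla u}{\nabla v}.
\]
Here we inserted the equations for $v$ and $u$. The first sum may be taken inside the pairing because $w(t)\in H^1$ and $(g+v\otimes v-\nabla v)(t)\in L^2$ for almost every $t$. Integrate in time and add the inequality \eqref{EI} for $u$. The terms containing $g$ cancel, and we obtain
\[
\tfrac12\|w(t)\|^2+D_t(w)\le-\int_0^t\big(\ip{v\otimes v}{\nabla w}+\ip{u\otimes u}{\nabla v}\big)\,ds=-\int_0^t\ip{w\otimes w}{\nabla v}\,ds.
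\]
The equality follows by expanding $u=v+w$, since $\ip{a\otimes b}{\nabla c}$ is antisymmetric in $(b,c)$ for divergence-free $a$. As $\nabla v$ is bounded on $[0,T]\times\TT^3$, Gr\"onwall's lemma gives $w=0$.
\end{proof}

\begin{lemma}\label{lem:L4}
The $\cI$-closure of $\cT$ contains $\XX\cap L^4([0,T]\times\TT^3,\R^3)$.
\end{lemma}

\begin{proof}
Let $F_n$ be the product Fej\'er kernel on $\TT^3$, which is an even trigonometric polynomial. Spatial convolution with $F_n$ commutes with derivatives, is a contraction on $L^2$ and $L^4$, and tends strongly to the identity on both. Given $v\in\XX\cap L^4$, set $v^n:=F_n*v\in\cT$. Then $v^n\to v$ in $L^4$ and in $L^2([0,T],H^1)$, and $\ip{v^n-v}{\varphi}=\ip{v}{F_n*\varphi-\varphi}\to0$ uniformly in time for $\varphi\in H$. Thus $v^n\to v$ in $\XX$. By norm continuity, $\cI_0(v^n(0))\to\cI_0(v(0))$.

Suppose that $v$ is a solution with control $g$, and let $\Pi$ be the orthogonal projection onto $\cM$. Testing the equation for $v$ with $F_n*e_k$ and using $\nabla e_k\in\cM$, we see that $v^n$ is a solution with control
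\[
g^n:=\Pi\big(F_n*(g+v\otimes v)-v^n\otimes v^n\big).
\]
Both $F_n*(v\otimes v)$ and $v^n\otimes v^n$ tend to $v\otimes v$ in $L^2([0,T]\times\TT^3)$, so $g^n\to g$ in $\cG$. Hence $\limsup_n\cJ(v^n)\le\cJ(v)$. Since $E(v^n)\le E(v)$, Lemma \ref{lem:compact} applied to nearly optimal controls gives $\liminf_n\cJ(v^n)\ge\cJ(v)$.
\end{proof}

\section{Lower Bound of the Large Deviation Principle}\label{sec:LB}

We prove a statement in which uniqueness plays no role.

\begin{proposition}\label{prop:LB}
Let $x\in H$ and $g\in\cG$, and let $\cU\subset\XX$ be an open set containing every Leray solution with data $(x,g)$. Then
\[
\liminf_{\eps\to0}\eps\log\mu^\eps(\cU)\ge-\cI_0(x)-\tfrac12\|g\|_\cG^2.
\]
\end{proposition}

\begin{proof}
We may assume that $\cI_0(x)<\infty$. Let $\cL_n$ be the set of $n$-solutions $u$ with control $g$ such that $\|u(0)-x\|<1/n$ and, for all $t\le T$,
\begin{equation}\label{approxEI}
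\tfrac12\|u(t)\|^2+D_t(u)\le\tfrac12\|u(0)\|^2+\int_0^t\ip{g}{\nabla u}\,ds+\frac{1+D_t(u)}n.
\end{equation}

\head{Step 1. Choice of $n$} We claim that $\cL_n\subset\cU$ for some $n$. Otherwise, choose $u^n\in\cL_n\setminus\cU$ for every $n$. Since $\int_0^t\ip{g}{\nabla u^n}\,ds\le\frac14D_t(u^n)+\|g\|_\cG^2$, the inequality \eqref{approxEI} bounds $E(u^n)$ uniformly in $n\ge4$. By Lemma \ref{lem:compact}, a subsequence converges in $\XX$ to a solution $u$ with control $g$, and $u\notin\cU$ because $\cU$ is open. We have $u^n(0)\to x$ in norm, $u^n(t)\rightharpoonup u(t)$ for all $t$, and $\nabla u^n\rightharpoonup\nabla u$ in $\cG$. By weak lower semicontinuity of norms, \eqref{approxEI} yields \eqref{EI} in the limit. So $u$ is a Leray solution with data $(x,g)$, which contradicts $u\notin\cU$. We fix such an $n$ from now on.

\head{Step 2. Change of Measure} Let $\Gamma_\eps:=\{\|U^\eps(0)-x\|<1/n\}\in\cF_0$. By \eqref{lb0},
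\begin{equation}\label{Gamma}
\liminf_{\eps\to0}\eps\log\PP(\Gamma_\eps)\ge-\cI_0(x).
\end{equation}
In particular $\PP(\Gamma_\eps)>0$ for small $\eps$, and $W$ is still an $(\cF_t)$-Wiener process under $\PP(\,\cdot\mid\Gamma_\eps)$. Set
\[
\widetilde W:=W-\frac1{\sqrt\eps}\int_0^\cdot g\,ds,\qquad X:=\int_0^T\ip{g}{d\widetilde W},\qquad
\frac{d\QQ}{d\PP}:=\frac{\mathbf 1_{\Gamma_\eps}}{\PP(\Gamma_\eps)}\exp\Big(\frac{X}{\sqrt\eps}+\frac{\|g\|_\cG^2}{2\eps}\Big).
\]
By Girsanov's theorem for the deterministic drift $g/\sqrt\eps$ \cite[Theorem 10.14]{DPZ}, $\QQ$ is a probability measure under which $\widetilde W$ is a cylindrical $(\cF_t)$-Wiener process. In particular, $X$ is a centred Gaussian under $\QQ$, and $\QQ(X\le0)\ge\frac12$.

\head{Step 3. The Tilted Paths Lie in $\cL_n$} We show that $\QQ(U^\eps\in\cL_n)\to1$. The condition on $U^\eps(0)$ holds $\QQ$-almost surely. For $k\le n$ and small $\eps$, \eqref{weak} gives
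\[
r_k(U^\eps,g)(t)=\sqrt\eps\,q_k\ip{\widetilde W(t)}{\nabla e_k}+(q_k-1)\int_0^t\ip{g}{\nabla e_k}\,ds.
\]
Since $q_k\to1$, this tends to $0$ uniformly in $t$, in $\QQ$-probability.

It remains to check \eqref{approxEI}. Write $D_t=D_t(U^\eps)$ and $\widetilde M_t:=\sqrt\eps\int_0^t\ip{\sqrt{Q_\delta}\nabla U^\eps}{d\widetilde W}$. By Young's inequality, the term $M_t$ in \eqref{energy} satisfies
\[
M_t=\widetilde M_t+\int_0^t\ip{\sqrt{Q_\delta}g}{\nabla U^\eps}\,ds\le\widetilde M_t+\int_0^t\ip{g}{\nabla U^\eps}\,ds+\frac{D_t}{2n}+\frac n2\|\sqrt{Q_\delta}g-g\|_\cG^2.
\]
Under $\QQ$, the process $\widetilde M$ is a local martingale with $\langle\widetilde M\rangle_t\le\eps D_t$. By Lemma \ref{lem:mart}, with $\QQ$-probability at least $1-e^{-1/(2n^2\eps)}$ we have $\widetilde M_t\le(1+D_t)/(2n)$ for all $t\le T$. For small $\eps$ we also have $\kappa_\eps+\frac n2\|\sqrt{Q_\delta}g-g\|_\cG^2\le1/(2n)$. Inserting these bounds into \eqref{energy} gives \eqref{approxEI}.

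\head{Step 4. Conclusion} By Steps 1--3, the event $\{U^\eps\in\cU,\ X\le0\}$ has $\QQ$-probability at least $\frac14$ for small $\eps$. On this event $d\QQ/d\PP\le\PP(\Gamma_\eps)^{-1}e^{\|g\|_\cG^2/(2\eps)}$. Therefore
\[
\mu^\eps(\cU)\ge\tfrac14\,\PP(\Gamma_\eps)\,e^{-\|g\|_\cG^2/(2\eps)},
\]
and \eqref{Gamma} completes the proof.
\end{proof}

\begin{proof}[Proof of the lower bound \eqref{LB}]
Let $v\in\cU\cap\cC_0$ be a solution with control $g$. Every Leray solution with data $(v(0),g)$ equals $v$, so Proposition \ref{prop:LB} applies. Optimising over $g$, we get $\liminf_\eps\eps\log\mu^\eps(\cU)\ge-\cI(v)$, which is trivially true if $v$ admits no control. If $v\in\cU\cap\cC$, take $v^n\in\cC_0$ with $v^n\to v$ and $\cI(v^n)\to\cI(v)$. Then $v^n\in\cU$ for large $n$, so the same bound holds for $v$. The statement on $L^4$ follows by Lemmas \ref{lem:WSU} and \ref{lem:L4}.
\end{proof}

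\section{Upper Bound of the Large Deviation Principle}\label{sec:UB}

\begin{proof}[Proof of the upper bound \eqref{UB}]
We may assume that $\inf_\cV\cI>0$, and we fix $0<c<\inf_\cV\cI$. Call a family of events $(S_\eps)$ \emph{negligible} if $\limsup_\eps\eps\log\PP(S_\eps)\le-c$. Finite unions of negligible families are negligible, and it suffices to show that $\{U^\eps\in\cV\}$ is negligible.

\head{Step 1. Energy Bound} Let $L:=(Z(\eta)+c)/\eta$. By \eqref{moment} and Chebyshev's inequality, $\{\|U^\eps(0)\|^2>L\}$ is negligible. By Lemma \ref{lem:mart}, so is the event that $M_t>\frac12D_t(U^\eps)+c$ for some $t\le T$. Outside these two events, \eqref{energy} gives $E(U^\eps)\le R:=L+2c+1$ for small $\eps$. We may therefore replace $\cV$ by $\cV_R:=\cV\cap\{E\le R\}$.

\head{Step 2. Localisation of the Initial Data} All paths in $\cV_R$ start in the weakly compact ball $K:=\{y\in H:\|y\|^2\le R\}$. Fix $x\in K$. The weakly closed sets
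\[
K_n:=\{y\in K:\ |\ip{y-x}{e_k}|\le1/n\text{ for all }k\le n\}
\]
form a decreasing base of weak neighbourhoods of $x$ in $K$. By compactness of $K$, it suffices to find, for each $x$, an $n$ for which
\[
S^n_\eps:=\{U^\eps\in\cV_R,\ U^\eps(0)\in K_n\}
\]
is negligible. Let $a_n:=\inf_{K_n}\cI_0$, which increases to $\cI_0(x)$ by lower semicontinuity. If $a_n\ge c$ for some $n$, we are done by \eqref{ub0}. So assume that $a_n<c$ for all $n$.

\head{Step 3. Choice of $n$} We claim that, for some $n$, no path $u\in\cV_R$ with $u(0)\in K_n$ is an $n$-solution with a control of cost at most $c-a_n$. Otherwise there is such a path $u^n$ for every $n$. Lemma \ref{lem:compact} then gives a subsequential limit $u$, which lies in the closed set $\cV$, starts at $x$, and is a solution with a control of cost at most $\lim_n(c-a_n)=c-\cI_0(x)$. Thus $\cI(u)\le c$, contradicting the choice of $c$.

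For this $n$, let $N_\eps$ be given by Lemma \ref{lem:Schilder} with $s=c-a_n$. By the claim, $S^n_\eps\subset\{U^\eps(0)\in K_n\}\cap N_\eps$ for small $\eps$, up to a null set. These two events are independent, so \eqref{ub0} gives
\[
\limsup_{\eps\to0}\eps\log\PP(S^n_\eps)\le-a_n-(c-a_n)=-c.
\]
This proves \eqref{UB}, and completes the proof of Theorem \ref{thm:LDP}.
\end{proof}

\end{document}
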